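# The Mayberry–Murasugi–Porti formula from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the formula for the order of the first homology of a finite abelian cover of a homology 3-sphere branched along a link. A square Alexander matrix acts as an endomorphism of a lattice, and the formula follows by computing the index of its image in two ways. The proof uses no Reidemeister torsion and includes the case of infinite homology.

## 1. Introduction

Let $M$ be an integral homology 3-sphere and $L=l_1\cup\dots\cup l_\mu\subset M$ a link, with exterior $E$ and meridians $m_1,\dots,m_\mu$. Let $\pi\colon\pi_1E\to G$ be an epimorphism onto a finite abelian group, and let $\hat M\to M$ be the associated branched cover. Put $g_i=\pi(m_i)$. The meridians form a basis of $H_1(E)$, so the $g_i$ generate $G$. Some of them may be trivial.

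For each nonempty $S\subseteq\{1,\dots,\mu\}$, fix a representative $\Delta_S\in\mathbb Z[t_i^{\pm1}:i\in S]$ of the Alexander polynomial of the sublink $L_S=\bigcup_{i\in S}l_i$. Put

$$
F_S=\begin{cases}\Delta_S&\text{if }|S|\ge2,\\ \Delta_S/(1-t_i)&\text{if }S=\{i\}.\end{cases}
$$

For a character $\xi\colon G\to\mathbb C^*$, let $S(\xi)=\{i:\xi(g_i)\ne1\}$. We extend $\xi$ linearly to $\mathbb Z[G]$, and we write $\xi(f)$ for the value of a function $f$ at $t_i=\xi(g_i)$. An infinite order or index is recorded as $0$.

**Theorem** (Mayberry–Murasugi for $M=S^3$; Porti in general).

$$
|H_1(\hat M;\mathbb Z)|=\pm\,|G|\prod_{\xi\ne\mathbf 1}\xi\big(F_{S(\xi)}\big).
$$

This is Theorem 1.1 of [P], with its denominators $1-\xi(m_i)$ absorbed into the $F_S$.

The statement does not depend on the representatives. Multiplying $\Delta_S$ by a unit $u$ multiplies the right side by $\prod_{S(\xi)=S}\xi(u)$. This number has modulus one, and it is real because $S(\bar\xi)=S(\xi)$. So we may choose the representatives as we like.

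### Previous work

Fox [F2] treated cyclic covers of knots in $S^3$, and Hosokawa and Kinoshita [HK] treated cyclic covers of links. Mayberry and Murasugi [MM] proved the formula for all finite abelian covers of links in $S^3$. Their work includes the evaluation of a "redundancy" factor depending on the monodromy group. Turaev [T] reproved Fox's formula for knots in homology spheres using Reidemeister torsion. Sakuma [S] and Hillman and Sakuma [HS] obtained further results on these homology groups, including a formula in [S] for the first Betti number.

Porti [P] proved the full theorem, using Reidemeister torsion. His is the simplest earlier proof I know of, and the only one I know of in this generality. Recent work such as [TU] still quotes the formula from [MM] and [P].

### What is new

The contribution is the proof. We arrange that the 2-chains and the 1-chains of a complex computing $H_*(\hat M)$ are the *same* module. The boundary map $J$ then restricts to an endomorphism of the lattice $K$ of 1-cycles. With $\lambda=\sum_i(g_i-1)$, we show that

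$$
[K:JK]=\frac{|H_1(\hat M)|}{|G|}\prod_{\xi\ne\mathbf 1}|\xi(\lambda)|
\qquad\text{and}\qquad
\det(J|_K)=\pm\prod_{\xi\ne\mathbf 1}\xi(\lambda)\,\xi\big(F_{S(\xi)}\big).
$$

The factors $\xi(\lambda)$ are nonzero, and they cancel. The table shows what this saves.

| Ingredient of [P] | Replacement here |
|---|---|
| Turaev's theorem expressing orders of homology groups by torsion | The index of the image of a lattice endomorphism is its absolute determinant |
| The Milnor–Turaev theorem relating torsion to the Alexander polynomial | The adjugate of a singular matrix has rank at most one |
| Comparison of cellular bases with character bases | Not needed for the determinant of an endomorphism |
| Multiplicativity of torsion, and its triviality for the boundary tori | Not needed |
| Specialization of torsion from a function field to a character | Evaluation of a polynomial identity |
| A separate twisted homology argument when $H_1$ is infinite | One inclusion of subgroups |

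Beyond linear algebra, we use only cellular homology, Poincaré duality and the basic Fox calculus [F1]. Given a presentation of a link group with $n$ generators, the abelianized Fox derivatives of the relators form the *Alexander matrix*. It is the second boundary map of the maximal abelian cover of the presentation complex. The Alexander polynomial is the greatest common divisor of its minors of size $n-1$. The appendix recalls why this classical definition agrees with the one in [P].

Several ideas are borrowed. Factoring over characters is classical, and the fact that the $\xi$-part sees only the sublink $L_{S(\xi)}$ appears in [S] and [P]. The conjugation argument above is Porti's. The adjugate argument is familiar from the classical theory of Alexander matrices and from proofs of the matrix-tree theorem. Equation (4) below is the usual computation of the order of the sandpile group of a Cayley graph, whose Laplacian here is $-\lambda$.

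## 2. A square Alexander matrix

We first describe $E$ as one polyhedron with face identifications. Triangulate $E$ so that, on each boundary torus, a meridian and a longitude meeting once consist of edges. Attach to each boundary torus an outer collar, viewed as a cube with opposite vertical sides identified. The tetrahedra and cubes are the vertices of a connected graph whose edges are the interior 2-cells. Gluing them along the 2-cells of a spanning tree gives a single ball.

Thus $E$ has a cell structure with one 3-cell, in which the $i$-th boundary torus consists of a vertex, a meridian, a longitude and one square face $r_i$. Since $r_i$ lies in $\partial E$, it occurs exactly once in the boundary of the 3-cell.

Collapse a maximal tree of the 1-skeleton, and collapse each of its lifts in the covers considered below. This does not change homotopy types. Since $\chi(E)=0$, there remain one vertex, $n$ edges, $n$ faces and one 3-cell, for some $n$. Hence

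$$
\pi_1E=\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle,
\qquad x_i=m_i\ \text{ and }\ r_i=[x_i,w_i]\quad(i\le\mu),
$$

for some words $w_i$. The meridians generate $H_1(E)$. So, after multiplying each $x_j$ with $j>\mu$ by a word in $x_1,\dots,x_\mu$, we may assume that these $x_j$ are null-homologous. This is only a change of basis in the free group.

Let $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. In bases given by lifts of the $r_j$ and the $x_j$, the chain complex of the maximal abelian cover of $E$ is

$$
\Lambda\xrightarrow{\ b\ }\Lambda^n\xrightarrow{\ J\ }\Lambda^n\xrightarrow{\ a\ }\Lambda .
$$

The $k$-th column of $J$ is, up to a unit factor, the column of abelianized Fox derivatives of $r_k$. For $i\le\mu$, choose the lift and orientation of $r_i$ that occur in the boundary of the chosen lift of the 3-cell. Then

$$
a=(t_1-1,\dots,t_\mu-1,0,\dots,0),\qquad b=(\underbrace{1,\dots,1}_{\mu},*,\dots,*)^{\mathsf T}. \tag{1}
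$$

After abelianization, $\partial[x_i,w_i]/\partial x_j=(t_i-1)\,\partial w_i/\partial x_j$ for $j\neq i$. Therefore

$$
\text{for } i\le\mu,\text{ the off-diagonal entries in column } i\text{ of }J\text{ are divisible by }t_i-1. \tag{2}
$$

For $S\subseteq\{1,\dots,\mu\}$, define $J_S$, $a_S$, $b_S$ as follows. For every $i\le\mu$ not in $S$, set $t_i=1$, delete row $i$ and column $i$ of $J$, and delete entry $i$ of $a$ and of $b$. We write $\operatorname{adj}$ for the adjugate, the transposed matrix of cofactors.

**Lemma 1.** *We have $\det J_\emptyset=\pm1$. For $S\ne\emptyset$ and a suitable representative $\Delta_S$,*

$$
\operatorname{tr}\operatorname{adj}J_S=F_S\sum_{i\in S}(t_i-1).
$$

*Proof.* Filling in the component $l_i$ kills $x_i$ and makes the relator $[x_i,w_i]$ trivial. So $J_S$ is an Alexander matrix of $L_S$, up to unit factors in its columns. In particular $J_\emptyset$ presents $H_1(M)=0$, so its determinant is $\pm1$.

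Let $S\neq\emptyset$. From $aJ=0$ and (1) we get $a_SJ_S=0$. From $Jb=0$ and (2) we get $J_Sb_S=0$. Both $a_S$ and $b_S$ are nonzero, so $J_S$ is singular and

$$
J_S\operatorname{adj}J_S=(\operatorname{adj}J_S)J_S=0.
$$

If the adjugate is nonzero, then $J_S$ has corank one over the fraction field. The columns of the adjugate are then multiples of $b_S$, and its rows are multiples of $a_S$. So in all cases

$$
\operatorname{adj}J_S=f\,b_Sa_S
$$

for some rational function $f$, possibly zero.

Now take the greatest common divisor of the entries on each side. On the left it is $\Delta_S$. By (1), the entries of $b_Sa_S$ generate the ideal $(t_i-1:i\in S)$. Their greatest common divisor is $1$ if $|S|\ge2$, and $1-t_i$ if $S=\{i\}$. Hence $f=F_S$ for a suitable representative $\Delta_S$. Finally, $\operatorname{tr}(b_Sa_S)=a_Sb_S=\sum_{i\in S}(t_i-1)$. ∎

## 3. The branched cover

Let $R=\mathbb Z[G]$, and regard $a,J,b$ as matrices over $R$ by $t_i\mapsto g_i$. Let $N_i\in R$ be the sum of the elements of the subgroup $\langle g_i\rangle$. The ideal $RN_i$ consists of the elements whose coefficients are constant on the cosets of $\langle g_i\rangle$. So $RN_i\cong\mathbb Z[G/\langle g_i\rangle]$, and

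$$
P=R/RN_1\oplus\dots\oplus R/RN_\mu\oplus R^{\,n-\mu}
$$

is a free abelian group of finite rank.

**Lemma 2.** *The matrices $b,J,a$ induce a complex $R\xrightarrow{b}P\xrightarrow{J}P\xrightarrow{a}R$ whose homology is $H_*(\hat M;\mathbb Z)$.*

*Proof.* The unbranched $G$-cover of $E$ has chain complex $R\xrightarrow{b}R^n\xrightarrow{J}R^n\xrightarrow{a}R$.

We obtain $M$ from $E$ by adding, for each $i\le\mu$, a meridian disc and a 3-cell, the rest of the solid torus. Their preimages in $\hat M$ are the $G$-orbits of a disc $D_i$ and of a 3-cell $B_i$. Each of these has stabilizer $\langle g_i\rangle$, acting by rotations. The cell $B_i$ is a solid cylinder. Its ends are translates of $D_i$, and its side is a $\langle g_i\rangle$-orbit of lifts of $r_i$. With suitable choices of lifts and orientations,

$$
\partial D_i=N_ix_i,\qquad \partial B_i\in N_ir_i+RD_i .
$$

Since $RD_i$, $RB_i$ and $RN_i$ are all copies of $\mathbb Z[G/\langle g_i\rangle]$, these formulas show that

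$$
0\to RB_i\xrightarrow{\ \partial\ }RN_ir_i\oplus RD_i\xrightarrow{\ \partial\ }RN_ix_i\to0
$$

is an exact subcomplex of the chain complex of $\hat M$. Indeed, its middle term equals $R\,\partial B_i\oplus RD_i$, and $\partial$ is injective on $RB_i$ and on $RD_i$. Dividing by the direct sum of these $\mu$ subcomplexes preserves homology and leaves the stated complex. ∎

## 4. Proof of the theorem

Let $K=\ker(a\colon P\to R)$. We view $J$ as an endomorphism of $P$. By Lemma 2,

$$
JK\subseteq JP\subseteq K,\qquad H_1(\hat M)=K/JP .
$$

Thus $J$ restricts to an endomorphism of the lattice $K$, and

$$
[K:JK]=|\det(J|_K)|. \tag{3}
$$

We compute the two sides of (3).

**The index.** Let $I\subset R$ be the augmentation ideal. Since the $g_i$ generate $G$, (1) gives

$$
a(P)=I,\qquad ab=\sum_{i=1}^\mu(g_i-1)=\lambda .
$$

For $\xi\ne\mathbf 1$ the number $\xi(\lambda)$ has negative real part, so it is nonzero. Hence the annihilator of $\lambda$ in $R$ is $\mathbb ZN$, where $N=\sum_{g\in G}g$. It follows that

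$$
\lambda R/\lambda I\cong R/(I+\mathbb ZN)\cong\mathbb Z/|G|.
$$

Multiplication by $\lambda$ on $I$ has eigenvalues $\xi(\lambda)$, for $\xi\ne\mathbf 1$. Therefore

$$
[I:\lambda R]=\frac{[I:\lambda I]}{[\lambda R:\lambda I]}=\frac1{|G|}\prod_{\xi\ne\mathbf 1}|\xi(\lambda)| . \tag{4}
$$

Suppose that $H_1(\hat M)$ is finite. As $\hat M$ is a closed orientable 3-manifold, $H_2(\hat M)\cong H^1(\hat M)=0$. So the kernel of $J$ on $P$ is $Rb$, and the maps $J$ and $a$ induce isomorphisms

$$
JP/JK\;\cong\;P/(K+Rb)\;\cong\;I/\lambda R .
$$

Since $[K:JK]=[K:JP]\,[JP:JK]$, we obtain

$$
[K:JK]=\frac{|H_1(\hat M)|}{|G|}\prod_{\xi\ne\mathbf 1}|\xi(\lambda)| . \tag{5}
$$

If $H_1(\hat M)=K/JP$ is infinite, then so is $K/JK$, and (5) holds as $0=0$.

**The determinant.** Let $P_\xi$ and $K_\xi$ be the $\xi$-eigenspaces of $G$ in $P\otimes\mathbb C$ and $K\otimes\mathbb C$. Since $J$ commutes with $G$,

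$$
\det(J|_K)=\prod_\xi\det(J|_{K_\xi}).
$$

Fix $\xi$ and put $S=S(\xi)$. The $\xi$-eigenspace of $R\otimes\mathbb C$ is a line. It survives in $(R/RN_i)\otimes\mathbb C$ exactly when $\xi(N_i)=0$, that is, when $i\in S$. So $P_\xi$ has coordinates indexed by $S\cup\{\mu+1,\dots,n\}$. In these coordinates $J$ acts by the matrix $\xi(J_S)$, and $K_\xi=\ker\xi(a_S)$.

If $\xi=\mathbf 1$, then $K_\xi=P_\xi$, and the determinant is $\det J_\emptyset=\pm1$.

If $\xi\ne\mathbf 1$, then $K_\xi$ is a hyperplane containing the image of $\xi(J_S)$. Extend a basis of $K_\xi$ to a basis of $P_\xi$. In this basis the last row of the matrix is zero. So its last diagonal cofactor is $\det(J|_{K_\xi})$, and its other diagonal cofactors vanish. The trace of the adjugate does not depend on the basis, so Lemma 1 gives

$$
\det(J|_{K_\xi})=\operatorname{tr}\operatorname{adj}\xi(J_S)=\xi(\lambda)\,\xi(F_S).
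$$

Here $\xi(F_S)$ is defined because $\xi(g_i)\ne1$ for $i\in S$. Multiplying over all characters,

$$
\det(J|_K)=\pm\prod_{\xi\ne\mathbf 1}\xi(\lambda)\,\xi\big(F_{S(\xi)}\big). \tag{6}
$$

**Conclusion.** Substitute (5) and (6) into (3). The product $\prod_{\xi\ne\mathbf 1}\xi(\lambda)$ is the determinant of $\lambda$ on $I$, a nonzero integer. Cancelling it gives

$$
|H_1(\hat M;\mathbb Z)|=\pm\,|G|\prod_{\xi\ne\mathbf 1}\xi\big(F_{S(\xi)}\big). \qquad\blacksquare
$$

## Appendix: the two definitions of the Alexander polynomial

In [P] the Alexander polynomial is the order of the $\Lambda$-module $H=H_1(\tilde E;\mathbb Z)$, where $\tilde E$ is the maximal abelian cover. That is, it is the greatest common divisor of the zeroth Fitting ideal of $H$. We recall the standard reason why this agrees with the definition by minors.

For any Alexander matrix $J$ on $n$ generators there is an exact sequence

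$$
0\to H\to\operatorname{coker}J\to(t_1-1,\dots,t_\mu-1)\to0 .
$$

Localize at a prime element $p$ of $\Lambda$. The ring becomes a discrete valuation ring, so the ideal on the right becomes free of rank one and the sequence splits. Thus the first Fitting ideal of $\operatorname{coker}J$, which is generated by the minors of size $n-1$, has the same localization as the zeroth Fitting ideal of $H$. This holds for every $p$, so the two greatest common divisors agree up to a unit.
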